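\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\Next}{Next}

\title{An extremal choice in place of entropy compression\\ for graph colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Gon\c{c}alves, Montassier and Pinlou obtained a general coloring
  theorem by entropy compression. We prove it in one paragraph and in
  full generality, by choosing a vertex set that maximizes a normalized
  number of colorings. No algorithm, generating function or induction
  is needed, and, unlike in Rosenfeld's counting method, the allowed
  colorings need not be closed under restriction.

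  The same choice gives a short proof, without special pairs, of their
  bound $\frac32\Delta^{4/3}+O(\Delta)$ on the acyclic chromatic
  number, with smaller lower-order terms. It also lowers their bound
  on the facial Thue choice index of plane graphs from $10$ to $9$.
\end{abstract}

\section{Introduction}

Many bounds on chromatic numbers were first obtained from the Lov\'asz
Local Lemma~\cite{EL75} and later sharpened by entropy compression, a
technique that grew out of the work of Moser and Tardos~\cite{MT10};
see~\cite{GKM13,DJKW16,EP13}. Gon\c{c}alves, Montassier and
Pinlou~\cite[Theorem~12]{GMP} turned this technique into a general
theorem. Their proof encodes the runs of a backtracking algorithm by
annotated Dyck paths, and counts these paths by singularity analysis.

Simpler tools came later: Bernshteyn's Local Cut Lemma~\cite{Ber17},
and then the counting method of Rosenfeld~\cite{Ros20}, put in general
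form by Wanless and Wood~\cite{WW22}. The latter is the simplest
earlier approach we know. If $a(T)$ is the number of valid colorings
of a vertex set $T$, one proves by induction that
$a(T+v)\ge\beta a(T)$ for all $T$ and all $v\notin T$, iterating the
induction hypothesis along chains of subsets of $T$. Rosenfeld remarks,
without writing the proof, that his technique gives the theorem
of~\cite{GMP}. His outline assumes that restrictions of valid colorings
are valid. That theorem makes no such assumption, and under its
hypotheses the inequality $a(T+v)\ge\beta a(T)$ can fail
(Remark~\ref{rem:example}).

We keep Rosenfeld's count of one-vertex extensions, and replace
everything else by the following choice. Let $\beta>0$, and let $a$ be
a nonnegative function on a family of subsets of a finite set, with
$a(\emptyset)=1$. A \emph{peak} is a set $S$ that maximizes
$a(S)/\beta^{|S|}$ and, subject to this, is as large as possible. By
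definition, $a(S)\ge\beta^{|S|}>0$, and every $T$ in the family
satisfies
\begin{equation}\label{eq:peak}
  a(T)\le\beta^{|T|-|S|}\,a(S),
  \qquad\text{with strict inequality if } |T|>|S|.
\end{equation}
Thus the comparisons that the induction is designed to supply hold
automatically at a peak, even when $T\not\subseteq S$. It turns out
that they are needed at this one set only.

Section~\ref{sec:acyclic} treats acyclic coloring, the main
application in~\cite{GMP}. Section~\ref{sec:general}, which can be read
independently, proves the general theorem.
Section~\ref{sec:applications} deals with facial Thue colorings. No
outside result is used in the proofs. Throughout, $G=(V,E)$ is a finite
simple graph on $n$ vertices, and $S+v$ stands for $S\cup\{v\}$.

\section{Acyclic coloring}\label{sec:acyclic}

A proper vertex-coloring is \emph{acyclic} when every cycle receives at
least three colors. We write $\chi_a(G)$ for the least number of colors
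in such a coloring. We write $\chi_a^l(G)$ for the least $\kappa$ such
that one can be chosen from any lists of $\kappa$ colors given to the
vertices, so that $\chi_a(G)\le\chi_a^l(G)$.

For graphs of maximum degree $\Delta$, Alon, McDiarmid and
Reed~\cite{AMR91} proved $\chi_a(G)\le\lceil 50\Delta^{4/3}\rceil$, and
showed that the exponent is optimal. The leading constant was brought
down to $6.59$ in~\cite{NPS12} and to $2.835$ in~\cite{SV13}.
Theorem~1 of~\cite{GMP} states that, for $\Delta\ge24$,
\begin{equation}\label{eq:gmp}
  \chi_a(G)<\min\left\{\frac32\Delta^{4/3}+5\Delta-14,\quad
  \frac32\Delta^{4/3}+\Delta+\frac{8\Delta^{4/3}}{\Delta^{2/3}-4}+1\right\},
\end{equation}
each of the two bounds coming from its own algorithm. (A smaller
leading constant for sufficiently large $\Delta$ is announced in the
preprint~\cite{KL22}, which we have not checked.) One argument gives
both bounds.

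\begin{theorem}\label{thm:delta}
  If $G$ has maximum degree $\Delta\ge9$, then
  \[
    \chi_a^l(G)\le
    \ceil{\frac32\Delta^{4/3}+\Delta+\frac{4\Delta^{4/3}}{\Delta^{2/3}-4}}.
  \]
\end{theorem}

The second bound in~\eqref{eq:gmp} follows at once. So does the first:
for $\Delta\ge24$ we have $\Delta^{2/3}>8$, so the last fraction is
less than $8\Delta^{2/3}<3\Delta<4\Delta-15$.

We also recover Theorem~2 of~\cite{GMP}.

\begin{theorem}\label{thm:gamma}
  If $G$ has maximum degree $\Delta\ge1$, and any two non-adjacent
  vertices have at most $\gamma$ common neighbors, where $\gamma\ge1$,
  then $\chi_a^l(G)\le\ceil{\Delta\left(1+\sqrt{2\gamma+4}\right)}$.
\end{theorem}

\subsection{Extending the colorings of a peak}\label{ssec:setup}

The two proofs begin in the same way. Let $\kappa$ be the claimed
bound, and fix lists of size $\kappa$, from which all colors are taken.
For $T\subseteq V$, let $a(T)$ be the number of acyclic colorings of
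$G[T]$. Let $S$ be a peak, for a value of $\beta$ given below. Since
$a(S)>0$, we are done if $S=V$. Suppose that there is a vertex
$v\notin S$.

An \emph{extension} is a coloring $\varphi$ of $S+v$ that is acyclic on
$G[S]$. The \emph{weight} of a set of extensions is its size divided by
$a(S)$, so the total weight is $\kappa$.
\begin{enumerate}
\item[(i)] The acyclic extensions have weight less than $\beta$,
  by~\eqref{eq:peak}.
\item[(ii)] For each $u\in S$, the extensions with
  $\varphi(v)=\varphi(u)$ have weight at most $1$, being determined by
  their restrictions to $S$. In particular, the improper extensions
  have weight at most $\Delta$.
\item[(iii)] For each $2k$-cycle $C$ of $G[S+v]$ through $v$, the
  proper extensions in which $C$ is bicolored have weight at most
  $\beta^{3-2k}$. Indeed, fix an edge of $C-v$, and erase the colors on
  $C$ except at the ends of this edge. What remains determines the
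  extension, and is an acyclic coloring of a fixed set of size
  $|S|+3-2k$. Now apply~\eqref{eq:peak}.
\end{enumerate}
Call an extension \emph{cyclic} if it is proper but not acyclic, and
let $W$ be the weight of the cyclic extensions. By (i) and (ii),
\begin{equation}\label{eq:W}
  \kappa<\beta+\Delta+W.
\end{equation}
Every cyclic extension has a bicolored cycle
\[
  (v,w,u,\dots,u',w')
\]
of some length $2k\ge4$, where $u=u'$ if $k=2$. The vertices $v$, $u$
and $u'$ have the same color.

\subsection{Graphs with few common neighbors}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
  Take $\beta=\Delta\sqrt{(\gamma+2)/2}$. Only cycles in which neither
  $u$ nor $u'$ is adjacent to $v$ can occur above. There are at most
  $\frac12\gamma\Delta^{2k-2}$ of these of length $2k$: we have at most
  $\Delta^{2k-2}$ choices for the path $(v,w,u,\dots,u')$, then at most
  $\gamma$ for $w'$, and each cycle is obtained twice. By~(iii),
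  \[
    W\le\frac{\gamma\beta}{2}\sum_{k\ge2}
    \left(\frac{2}{\gamma+2}\right)^{k-1}=\beta .
  \]
  So \eqref{eq:W} gives
  $\kappa<\Delta+2\beta=\Delta(1+\sqrt{2\gamma+4})$, a contradiction.
\end{proof}

\subsection{All graphs of maximum degree $\Delta$}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
  Take $\beta=\frac12\Delta^{4/3}$, and put
  $q=\Delta^2/\beta^2=4\Delta^{-2/3}<1$. For $u\in S$, let $d(u)$ be
  the number of common neighbors of $u$ and $v$. Counting two-edge
  paths from $v$ gives $\sum_u d(u)\le\Delta^2$.

  In each cyclic extension, choose a bicolored cycle, direct it so that
  $d(u')\le d(u)$, and charge the extension to $u$. Let $W_u$ be the
  weight charged to $u$. By (ii),
  \[
    W_u\le1 .
  \]
  The cycles that can cause a charge to $u$ number at most $d(u)^2/2$
  in length $4$. They number at most $d(u)\cdot\Delta^{2k-4}\cdot d(u)$
  in length $2k\ge6$: choose $w$, then the path from $u$ to $u'$, then
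  $w'$. By (iii),
  \[
    W_u\le\frac{d(u)^2}{2\beta}\,(1+2q+2q^2+\cdots)
    \le\frac{d(u)^2}{\Delta^{4/3}(1-q)^2}.
  \]
  Take the geometric mean of these two bounds, and sum over $u$:
  \[
    W\le\sum_u\frac{d(u)}{\Delta^{2/3}(1-q)}
    \le\frac{\Delta^{4/3}}{1-q}
    =\Delta^{4/3}+\frac{4\Delta^{4/3}}{\Delta^{2/3}-4}.
  \]
  Hence $\beta+\Delta+W\le\kappa$, contradicting~\eqref{eq:W}.
\end{proof}

\begin{remark}
  The erasure in (iii) is the one used in~\cite{GMP}; Chuet, Cohen and
  Pirot~\cite{CCP22} use it within Rosenfeld's induction. The proofs
  in~\cite{AMR91,NPS12,GMP} also impose distinct colors on certain
  \emph{special pairs} of vertices with many common neighbors. Here the
  geometric mean does that work, and no constraint is added to the
  problem. Our two bounds on $W_u$ cross near $d(u)=\Delta^{2/3}$,
  which is the threshold for special pairs in~\cite{AMR91}.
\end{remark}

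\section{The general theorem}\label{sec:general}

\subsection{Description of the framework}

Here is the setting of~\cite[Section~3]{GMP}. A \emph{partial coloring}
is a map from a subset of $V$, its \emph{domain}, to
$\{1,\dots,\kappa\}$. Each vertex $v$ comes with an arbitrary set
$\mathbb F(v)$ of forbidden partial colorings, all having $v$ in their
domain. The \emph{allowed} colorings are generated from the empty
coloring, which is allowed, by the following rule: if we color one more
vertex $v$ in an allowed coloring and the result lies outside
$\mathbb F(v)$, then the result is allowed.

A selection rule assigns a vertex $\Next(S)\notin S$ to each
$S\subsetneq V$. A \emph{bad event anchored at $v$} is a member of
$\mathbb F(v)$ obtained by coloring $v$ in an allowed coloring whose
domain $S$ satisfies $\Next(S)=v$.

The bad events anchored at $v$ are partitioned into \emph{classes}.
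Each class has a \emph{type} $j\in\mathcal T$, and at most $C_j$ of the
classes at $v$ have type $j$. Each type also has a positive integer
$s_j$, and the following is assumed.
\begin{enumerate}
\item[(H)] For each class of type $j$, and each set $X$ that is the
  domain of one of its members, there is a set $U\subseteq X$ of size
  $s_j$ such that restriction to $X\setminus U$ maps the members of the
  class with domain $X$ injectively to allowed colorings.
\end{enumerate}
In the terms of~\cite{GMP}, $\Next$ is \texttt{NextUncoloredElement},
the set $U$ is the output of \texttt{UncolorSetBadEvent}, and
injectivity is the uniqueness required of \texttt{RecoverBadEvent}. Put
\[
  Q(x)=1+\sum_{j\in\mathcal T}C_jx^{s_j}.
\]

\subsection{The theorem and its proof}

The following is Theorem~12 of~\cite{GMP}, together with a lower bound
on the number of colorings.

\begin{theorem}\label{thm:main}
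  If $\kappa\ge Q(x)/x$ for some $0<x\le1$, then $G$ has an allowed
  coloring with domain $V$. In fact it has at least $x^{-n}$ of them.
\end{theorem}

\begin{proof}
  Let $a(T)$ be the number of allowed colorings with domain $T$, and
  let $S$ be a peak for $\beta=1/x$. Suppose that $S\ne V$, and let
  $v=\Next(S)$. The allowed colorings of $S$ have $\kappa\,a(S)$
  extensions to $S+v$, each of which is allowed or is a bad event
  anchored at $v$. By~\eqref{eq:peak}, fewer than $a(S)/x$ are allowed.
  By (H) and~\eqref{eq:peak}, a class of type $j$ contains at most
  $a((S+v)\setminus U)\le x^{s_j-1}a(S)$ of them. Dividing by $a(S)$,
  we get
  \[
    \kappa<\frac1x+\sum_{j\in\mathcal T}C_jx^{s_j-1}=\frac{Q(x)}{x},
  \]
  a contradiction. So $S=V$, and $a(V)\ge\beta^n=x^{-n}$.
\end{proof}

\begin{remark}\label{rem:example}
  The inequality $a(T+v)\ge\beta a(T)$ of the inductive method can fail
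  in this setting, even for $v=\Next(T)$. Let $V=\{u,v,w\}$ and
  $\kappa=2$. Forbid, at every vertex of their domains, the coloring
  $u\mapsto2$ with domain $\{u\}$ and all colorings with domain
  $\{u,v\}$. Every other partial coloring is then allowed. Let
  $\Next(\emptyset)=u$, $\Next(\{u\})=v$ and $\Next(\{v\})=w$, the
  other values being arbitrary. Then (H) holds with at most one class
  per vertex and $U=\{u\}$. So $Q(x)=1+x$, and the theorem applies with
  $x=1$. Yet $a(\{u\})=1$ and $a(\{u,v\})=0$.
\end{remark}

\subsection{Lists and varying costs}\label{ssec:lists}

The palette enters the proof only through the fact that $v$ has
$\kappa$ available colors. Theorem~\ref{thm:main} therefore holds, with
the same proof, for lists of size $\kappa$. Moreover, the classes are
counted at one set $S$ only. The numbers $C_j$ may thus depend on $S$
and on $v=\Next(S)$, provided that a common $x$ satisfies
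$\kappa\ge Q(x)/x$ in all cases. In this form the statement also
contains the general theorem of Wanless and
Wood~\cite[Theorem~3]{WW22}.

\section{Applications to facial colorings}\label{sec:applications}

Let $G$ be a plane graph. A path is \emph{facial} if it is a segment of
a boundary walk of a face. A sequence of $2j$ colors is a
\emph{repetition} if its two halves are equal. The \emph{facial Thue
choice number} $\pi_{fl}(G)$ is the least $\kappa$ such that, from any
lists of size $\kappa$, the vertices can be colored with no repetition
along a facial path. The \emph{facial Thue choice index}
$\pi'_{fl}(G)$ is the analogous parameter for edge-colorings.

\subsection{Facial Thue choice number}

Przyby{\l}o, Schreyer and \v{S}krabu\v{l}\'akov\'a~\cite{PSS13} gave a
bound linear in $\Delta$, which was improved in~\cite{GMP} to the one
below. Gutowski~\cite{Gut18} has since bounded $\pi_{fl}$ by a very
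large absolute constant. We recall the deduction from~\cite{GMP}, to
show how (H) is checked in practice.

\begin{theorem}[\cite{GMP}]
  A plane graph $G$ of maximum degree $\Delta\ge2$ satisfies
  $\pi_{fl}(G)\le\lceil\Delta+4\sqrt\Delta+3\rceil$.
\end{theorem}

\begin{proof}
  Let $\mathbb F(v)$ consist of the partial colorings with a repetition
  on a fully colored facial path through $v$, and let $\Next$ be
  arbitrary. The allowed colorings are those with no facial repetition.
  Classify each bad event by one offending path, of type $j$ if the
  path has $2j$ vertices. Then (H) holds with $U$ the half of the path
  containing $v$, so $s_j=j$. Since $v$ occurs at most $\Delta$ times
  on boundary walks, we can take $C_1=\Delta$ and $C_j=2j\Delta$ for
  $j\ge2$. For $x=1/(2\sqrt\Delta)<3/8$,
  \[
    \frac{Q(x)}x\le\Delta+4\sqrt\Delta+\frac12\sum_{i\ge0}(i+3)x^i
    <\Delta+4\sqrt\Delta+3,
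  \]
  and the list version of Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Facial Thue choice index}

Przyby{\l}o~\cite{Prz12} proved $\pi'_{fl}(G)\le12$. The bound $10$ was
obtained in~\cite{GMP} by keeping the uncolored edges connected in the
medial graph. There nine colors suffice for all edges but one, and the
authors suggest that the tenth is unnecessary. We use their
connectivity idea, and \eqref{eq:peak} takes care of the last edge. We
know of no earlier proof of the resulting bound.

\begin{theorem}\label{thm:nine}
  Every plane graph $G$ satisfies $\pi'_{fl}(G)\le9$.
\end{theorem}

\begin{proof}
  Components can be colored separately, so assume that $G$ is connected
  and has an edge. The \emph{medial graph} $M$ has vertex set $E$, two
  edges being adjacent when they are consecutive on a boundary walk. It
  is connected, because the edges at each vertex of $G$ induce a
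  connected subgraph of $M$. Call $T\subsetneq E$ \emph{admissible} if
  $M-T$ is connected.

  Fix lists of size $9$, and let $a(T)$ count the colorings of
  $T\subseteq E$ with no facial repetition. Let $S$ be a peak among the
  admissible sets, for $\beta=4$. Let $e$ be a leaf of a spanning tree
  of $M-S$, or the only vertex of $M-S$ if there is just one. Consider
  the $9a(S)$ extensions to $S+e$ of the colorings counted by $a(S)$.

  Let $P\subseteq S+e$ be a facial path with $2j$ edges that contains
  $e$, and let $U$ be its half containing $e$. The set $S\setminus U$
  is admissible, since its complement is the union of $U$ and
  $E\setminus S$, which are connected in $M$ and share $e$. An
  extension with a repetition on $P$ is determined by its restriction
  to $S\setminus U$. By~\eqref{eq:peak}, there are at most
  $a(S\setminus U)\le4^{1-j}a(S)$ such extensions. The edge $e$ occurs
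  twice on boundary walks, and each occurrence gives at most $2j$
  choices of $P$.

  Suppose that $S+e\ne E$. Then $S+e$ is admissible, so
  $a(S+e)<4a(S)$. Also, one occurrence of $e$ is next to an edge
  outside $S+e$. A path $P$ using this occurrence must end there, so
  this occurrence gives at most one choice of $P$ for each $j$. Hence
  \[
    9<4+\sum_{j\ge1}(2j+1)\,4^{1-j}=\frac{80}9,
  \]
  which is false. Therefore $S+e=E$, and
  \[
    \frac{a(E)}{a(S)}\ge9-\sum_{j\ge1}4j\cdot4^{1-j}=9-\frac{64}9>0.
    \qedhere
  \]
\end{proof}

\section{Conclusion}

Each proof above counts the extensions of a single set, chosen so that
the necessary comparisons hold by definition. Looking at a largest
normalized coordinate is an old device: it is how one bounds an
eigenvalue of a matrix by weighted row sums. Achlioptas, Iliopoulos and
Sinclair~\cite{AIS19} have already interpreted the analysis of
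backtracking algorithms as bounding a spectral radius. Here the device
is applied directly to the numbers $a(T)$.

Like Rosenfeld's method, the argument proves existence and counts
colorings, but does not analyze a procedure for finding one. It leaves
free both the family of sets over which one maximizes and the
normalization $\beta^{|S|}$. We do not know whether better choices
would reduce the bound in Theorem~\ref{thm:nine} to $8$.

\end{document}
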